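\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}

\begin{document}

\title{\large\bf Best constants and optimizers for fractional
Gagliardo-Nirenberg inequalities of Hartree type and applications to
generalized boson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge1$, $0<\beta<n$ and $0<s<n/2+1$ we compute the best constant in
$$
\int_{\R^{2n}}\frac{|u(x)|^r|u(y)|^r}{|x-y|^{n-\beta}}dxdy
\le K\|u\|_{\dot H^s}^{2\tau}\|u\|_q^{2r-2\tau},
$$
where $r=\frac{n+2+\beta}{n+2-2s}$, $q=\frac{2(n+1)}{n+2-2s}$ and
$\tau=\frac{n-\beta}{n+2s}$. The inequality is not conformally invariant.
Nevertheless, its only optimizer, up to symmetries, is
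$(1+|x|^2)^{-(n+2-2s)/2}$. The proof rests on a new sharp
Hardy-Littlewood-Sobolev inequality involving two Lebesgue norms.
As an application, we solve the associated constrained minimization problems
in closed form. For the half Laplacian the constraints are the masses, and the
minimizer is the Poisson kernel for every Riesz interaction.
\end{abstract}

\section{Introduction}

Best constants in Gagliardo-Nirenberg (GN) inequalities determine ground state
energies and thresholds for collapse in many nonlinear equations, but very few
of them are known explicitly. All functions below are real-valued. We write
$\|\cdot\|_p$ for the norm of $L^p(\R^n)$, $\Lambda=(-\Delta)^{1/2}$ and
$\|u\|_{\dot H^s}=\|\Lambda^su\|_2$. The notation $a\lesssim b$ means
$a\le Cb$. For $0<\beta<n$ we put
$$
I_\beta(f)=\int_{\R^{2n}}\frac{f(x)f(y)}{|x-y|^{n-\beta}}dxdy,\qquad
w(x)=\frac1{1+|x|^2}.
$$
By \emph{symmetries} we mean translations, dilations and multiplication by
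nonzero constants. The model result is the sharp Hardy-Littlewood-Sobolev (HLS)
inequality of Lieb \cite{Li}.

\begin{thm}\label{Lieb}
Let $0<\beta<n$. Then
$$
I_\beta(f)\le\pi^{\frac{n-\beta}2}
\frac{\Gamma(\beta/2)}{\Gamma((n+\beta)/2)}
\Big(\frac{\Gamma(n)}{\Gamma(n/2)}\Big)^{\beta/n}\|f\|^2_{2n/(n+\beta)}.
$$
For $f\ne0$, equality holds if and only if $f=w^{(n+\beta)/2}$ up to
symmetries.
\end{thm}

Hajaiej, Molinet, Ozawa and Wang \cite{HMOW} determined the exponents for which
the fractional GN inequalities hold. They combined these inequalities with the
HLS inequality to study the energy
\begin{align}\label{energy}
E(u)=\frac12\|u\|_{\dot H^s}^2-I_\beta(G(u)),
\end{align}
which generalizes the boson star energy of Lieb and Yau \cite{LY}. Their
critical mass is expressed through the best constant of a GN inequality of
Hartree type, that is, a bound for $I_\beta(|u|^r)$ by a Sobolev norm and a
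Lebesgue norm of $u$.

Such constants are usually described by a ground state for which no formula is
available; see \cite{MV,FLS} and, for recent results of this kind,
\cite{HS,EK}. The exception is the conformally invariant case, in which the
Lebesgue norm is absent and Theorem \ref{Lieb} can be used twice. For local
first order inequalities, Del Pino and Dolbeault \cite{DD} found explicit
optimizers without conformal invariance; see \cite{WZ} for a recent spherical
version. We know of no counterpart of their result for the Hartree energy.

In the first part of this paper we obtain such a counterpart, for every
dimension and every Riesz kernel. For $-n/2<s<n/2+1$ let
\begin{align}\label{exps}
N_s=n+2-2s,\quad p_s=\frac{2(n+2)}{N_s},\quad q_s=\frac{2(n+1)}{N_s},\quad
U_s=w^{N_s/2},
\end{align}
so that $1<q_s<p_s<\infty$. Our constants are built from
\begin{align}
A&=\int w^ndx=\frac{\pi^{n/2}\Gamma(n/2)}{\Gamma(n)},\qquad
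a_n=\frac{n+1}{n+2}A,\nonumber\\
S_s&=\frac{n(n+2-2s)}{2(n+2)}\,
\frac{4^s\,\Gamma(n/2+s)}{\Gamma(n/2+1-s)}\,a_n^{2s/n},\label{Ss}\\
C_\beta&=\frac{n(n+2+\beta)}{2(n+2)}\,
\frac{\pi^{n/2}\,\Gamma(\beta/2)}{\Gamma((n+\beta)/2+1)}\,a_n^{-\beta/n}.
\label{Cb}
\end{align}
Our main result is the following.

\begin{thm}\label{Hartree}
Let $n\ge1$, $0<\beta<n$, $0<s<n/2+1$, and
$$
q=q_s,\quad r=\frac{n+2+\beta}{n+2-2s},\quad \tau=\frac{n-\beta}{n+2s},\quad
K_{s,\beta}=C_\beta S_s^{-\tau}.
$$
Then for all $u\in L^q$ with $\Lambda^su\in L^2$,
\begin{align}\label{HGN}
I_\beta(|u|^r)\le K_{s,\beta}\|u\|_{\dot H^s}^{2\tau}\|u\|_q^{2q(1-\tau)}.
\end{align}
For $u\neq0$, equality holds if and only if $u=(1+|x|^2)^{-(n+2-2s)/2}$ up to
symmetries.
\end{thm}

Here $q(1-\tau)=r-\tau$. No sign or symmetry is assumed on $u$. This matters
for $s>1$, where rearrangement need not decrease the $\dot H^s$ norm.

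Using Theorem \ref{Lieb} as an intermediate step would lose the constant in
\eqref{HGN}, because $U_s^r$ is not an HLS optimizer. We replace it by the
following sharp GN inequality of negative order.

\begin{thm}\label{HLS2}
Let $n\ge1$ and $0<\beta<n$. Then
\begin{align}\label{hls2}
I_\beta(f)\le C_\beta
\Big(\int|f|^{\frac{2n+4}{n+2+\beta}}dx\Big)^{1-\frac\beta n}
\Big(\int|f|^{\frac{2n+2}{n+2+\beta}}dx\Big)^{\frac{2\beta}n}
\end{align}
whenever the right hand side is finite. For $f\ne0$, equality holds if and only
if $f=(1+|x|^2)^{-(n+2+\beta)/2}$ up to symmetries.
\end{thm}

In the second part we minimize \eqref{energy} with $G(u)=|u|^r$. In the scalar
case the minimizers solve the generalized boson equation
$$
(-\Delta)^su-2r\big(|x|^{\beta-n}*|u|^r\big)|u|^{r-2}u+\mu|u|^{q-2}u=0
$$
with a Lagrange multiplier $\mu$.

\begin{thm}\label{min}
Use the notation of Theorem \ref{Hartree}. Let $G(u)=|u|^r$, $c>0$ and
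$$
T_c=c^2(2\tau K_{s,\beta})^{1/(1-\tau)},\qquad
u_c=(2c/A)^{1/q}\rho^{-n/q}U_s(\cdot/\rho),
$$
where $\rho>0$ is the unique number for which $\|u_c\|^2_{\dot H^s}=T_c$.
\begin{itemize}
\item[\rm(1)] The infimum of $E(u)$ under the constraint $\|u\|_q^q=c$ equals
$M_c=-\frac{1-\tau}{2\tau}T_c$. The minimizers are exactly the functions
$\pm u_c(\cdot-x_0)$, $x_0\in\R^n$.
\item[\rm(2)] Let $s=1/2$, so that $q=2$ and $\rho=nc/(2T_c)$. Let
$c=c_1+\dots+c_L$ with $c_i>0$. The infimum of $E(u)$ over
$u\in(H^{1/2})^L$ with $\|u_i\|_2^2=c_i$ equals $M_c$. The minimizers are
exactly
$$
u_i=\pm\sqrt{c_i/c}\;u_c(\cdot-x_0),\qquad i=1,\dots,L,
$$
with independent signs and a common $x_0$.
\end{itemize}
\end{thm}

The scope of these results is limited by the fact that $r$ and $q$ are
determined by $n,s,\beta$. They cover the quadratic case $r=2$ for every Riesz
kernel, and the case $q=2$ for every Riesz kernel (Section 3), but not both at
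once. In particular, they do not evaluate the critical masses of \cite{LY} and
\cite{HMOW}.

Our starting point is the proof of Theorem \ref{Lieb} by Frank and Lieb
\cite{FL}; see also Case \cite{Ca}. They normalize the center of mass as Hersch
\cite{He} did, and test the second variation with the coordinate functions of
the sphere. In the absence of conformal invariance we make three changes.
We add a point mass at infinity before balancing the measure $|u|^qdx$. We
control the lowest spherical harmonics by H\"older's inequality. For positive
orders, we complete the argument by continuation in $s$. The profile $U_s$ is
special because $(-\Delta)^sU_s$ is a combination of only two powers of $w$.
This identity also underlies the explicit Barenblatt profiles of Huang
\cite{Hu}.

Theorems \ref{Hartree} and \ref{HLS2} are proved in Section 2. Section 3 lists
special cases, and Theorem \ref{min} is proved in Section 4. The Appendix
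contains the formulas on the sphere.

\section{Proofs of the GN inequalities}

Positive and negative orders can be treated together for most of the proof.
Let $-n/2<s<n/2+1$, $s\ne0$. We drop the index $s$ in \eqref{exps} and write
$$
T(u)=\|u\|^2_{\dot H^s},\quad P(u)=\int|u|^pdx,\quad Q(u)=\int|u|^qdx,\quad
t=1+\frac{2s}n>0.
$$
Let $X_s$ be the space on which $T,P,Q$ are finite. If $s<0$, then
$q<2n/(n-2s)<p$, so $X_s=L^p\cap L^q$ by Theorem \ref{Lieb}. If $s>0$, then
$X_s=\{u\in L^q:\Lambda^su\in L^2\}$ by the fractional GN inequality
\cite[Corollary 1.5]{HMOW}, which in our case reads $P^t\lesssim TQ^{2t-2}$.
The quotient
$$
W_s(u)=T(u)\,P(u)^{-t}\,Q(u)^{2t-2},\qquad u\in X_s\setminus\{0\},
$$
is invariant under the symmetries. By the inequalities just quoted, it is
bounded above if $s<0$, and it has a positive infimum if $s>0$. An
\emph{optimizer} is a maximizer of $W_s$ if $s<0$, and a minimizer if $s>0$.

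We identify $\R^n\cup\{\infty\}$ with $\Sn$ through
$$
\omega(x)=(\omega_1,\dots,\omega_{n+1})=(2xw,\;2w-1).
$$
The measure $d\sigma=w^ndx$ is rotation invariant on $\Sn$ and has mass $A$.
To $u$ we associate the function $F=w^{s-n/2}u$ on $\Sn$. Thus
$F\,d\sigma=uU^{q-1}dx$, and $U$ corresponds to $w=(1+\omega_{n+1})/2$.
We denote by $F_l$ the projection of $F$ onto the spherical harmonics of degree
$l$, and by $\|\cdot\|$ the norm of $L^2(\sigma)$. Put
\begin{align}
\gamma_l&=4^s\frac{\Gamma(l+n/2+s)}{\Gamma(l+n/2-s)}\quad(l\ge0),\qquad
d_0=\frac{4\gamma_1}{n+2s},\nonumber\\
d_l&=\kappa_l\gamma_l,\qquad
\kappa_l=\frac{n+2s-2}{(l+n/2+s-1)(l+n/2-s)}\quad(l\ge1).\label{dl}
\end{align}
Then $\gamma_l>0$ for $l\ge1$, and
\begin{align}\label{ratios}
\gamma_0=\frac{n-2s}{n+2s}\gamma_1,\qquad \gamma_2=(p-1)\gamma_1,\qquad
d_1=\frac{n+2s-2}{N}d_0 .
\end{align}
The next lemma is essentially known (cf.\ \cite{FL,Ca}). Its proof is given in
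the Appendix.

\begin{lem}\label{sphere}
We have $U\in X_s$, and $C_0^\infty$ is dense in $X_s$. If $u\in X_s$, then
$\omega_ju\in X_s$ and
\begin{align}
T(u)&=\sum_{l\ge0}\gamma_l\|F_l\|^2,\label{T}\\
D(u)&:=\frac1s\Big(\sum_{j=1}^{n+1}T(\omega_ju)-T(u)\Big)
=\sum_{l\ge0}d_l\|F_l\|^2.\label{D}
\end{align}
Moreover, $\|F\|^2_{H^s(\Sn)}\lesssim T(u)+\|F_0\|^2$, locally uniformly in $s$.
\end{lem}

For $u=U$ we have $\|F_0\|^2=A/4$, $\|F_1\|^2=A/(4(n+1))$ and $F_l=0$ for
$l\ge2$. Hence \eqref{ratios} gives
\begin{align}
Q(U)&=\frac A2,\qquad P(U)=\frac{(n+2)A}{4(n+1)},\qquad
T(U)=\frac{nN\gamma_1A}{4(n+1)(n+2s)},\label{values}\\
D(U)&=J\,T(U),\qquad J:=\frac{4(N+2)}{N^2}.\label{J}
\end{align}
In particular $W_s(U)=S_s$.

\begin{lem}\label{exist}
An optimizer exists.
\end{lem}

\noindent{\bf Proof.} Let $u_k$ be an optimizing sequence. By the symmetries we
may assume $P(u_k)=Q(u_k)=1$.

{\it Case} 1. Let $s<0$. Then $T$ is a positive multiple of $I_{-2s}$. By the
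Riesz rearrangement inequality we may take $u_k$ nonnegative, radial and
nonincreasing. Hence
$$
u_k\lesssim\min(|x|^{-n/p},|x|^{-n/q})\in L^{2n/(n-2s)}.
$$
By Helly's theorem a subsequence converges a.e.\ to some $u$. Dominated
convergence and Theorem \ref{Lieb} give $T(u_k)\to T(u)$, so $u\ne0$. Fatou's
lemma gives $P(u),Q(u)\le1$. Since $0<t<1$, $u$ is a maximizer.

{\it Case} 2. Let $s>0$ and $m=\inf W_s$. Take $\psi\in C_0^\infty$ equal to
$1$ near the origin, and let $\Pi_\lambda$ be the Fourier multiplier with
symbol $\psi(\xi/\lambda)$. The embedding $\dot H^{ns/(n+2)}\subset L^p$ gives
\begin{align}\label{high}
\|u_k-\Pi_\lambda u_k\|_p\lesssim\lambda^{-2s/(n+2)}.
\end{align}
For a large fixed $\lambda$ we therefore have
$1/2\le\|\Pi_\lambda u_k\|_p\lesssim\|\Pi_\lambda u_k\|_\infty^{1-q/p}$.
After translations, $|\Pi_\lambda u_k(0)|\gtrsim1$. So a subsequence converges
weakly in $X_s$ to some $u\ne0$. For each $\lambda$ the functions
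$\Pi_\lambda u_k$ are bounded in $C^1$. In view of \eqref{high}, we may also
assume $u_k\to u$ a.e.

Put $x=T(u)/m$ and $y=Q(u)$. Both lie in $(0,1]$. By the Brezis-Lieb lemma
\cite{BL}, $P(u_k)=P(u)+P(u_k-u)+o(1)$, and likewise for $Q$. The same holds
for $T$ by weak convergence. Applying $P\le(T/m)^{1/t}Q^{2-2/t}$ to $u$ and to
$u_k-u$, we get
$$
1\le x^{1/t}y^{2-2/t}+(1-x)^{1/t}(1-y)^{2-2/t}.
$$
Write the two terms as $z_1^{2-1/t}$ and $z_2^{2-1/t}$. H\"older's inequality
gives $z_1+z_2\le1$. Since $2-1/t>1$ and $z_1>0$, we must have $z_1=1$. Thus
$x=y=1$ and $P(u)=1$, so $u$ is a minimizer. $\hfill\Box$

\medskip

We call $u$ \emph{normalized} if
\begin{align}\label{norm}
\int|u|^q\,\ell\,dx=\int U^q\,\ell\,dx\qquad\mbox{for all }
\ell\in{\rm span}\{1,\omega_1,\dots,\omega_{n+1}\}.
\end{align}
Equivalently, $Q(u)=A/2$ and $\int|u|^q\omega\,dx=Q(u)\,e_{n+1}/(n+1)$.

\begin{lem}\label{gauge}
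Every nonzero $u\in X_s$ can be normalized by a symmetry. If $u$ is normalized,
then $P(u)\ge P(U)$.
\end{lem}

\noindent{\bf Proof.} We use Hersch's lemma in the following form
\cite{He,La}: if every atom of a finite measure on $\Sn$ carries less than half
of the total mass, then some M\"obius image of the measure has its center of
mass at the origin. Apply it to
$$
\frac{|u|^q\,dx}{Q(u)}+\frac1{n+1}\,\delta_\infty .
$$
The only atom carries the fraction $1/(n+2)$ of the mass. We may compose the
M\"obius map with any orthogonal transformation of $\Sn$. So we may assume that
it fixes $\infty$, and then that it has the form $x\mapsto(x-x_0)/\rho$. Since
$\omega(\infty)=-e_{n+1}$, the translated and dilated function has the required
center of mass. A constant factor then gives $Q(u)=A/2$.

Taking $\ell=w$ in \eqref{norm} and using H\"older's inequality, we get
\begin{align}\label{holderP}
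P(U)=\int w^{n+2}dx=\int|u|^qw\,dx\le P(u)^{\frac{n+1}{n+2}}P(U)^{\frac1{n+2}},
\end{align}
which is the second assertion. $\hfill\Box$

\medskip

The following estimate is the core of the paper.

\begin{prop}\label{key}
Let $u$ be a normalized optimizer. After replacing $u$ by $-u$ if necessary,
\begin{align}\label{keyineq}
\frac{T(u)}{T(U)}\le b(u):=\frac1{Q(U)}\int uU^{q-1}dx\le1 .
\end{align}
Moreover, $b(u)=1$ only if $u=U$. In particular, a normalized optimizer with
$T(u)\ge T(U)$ equals $\pm U$.
\end{prop}

\noindent{\bf Proof.} {\bf Step 1.} We show that $D(u)\ge J\,T(u)$. Put
$$
\theta=\frac{tp}2=\frac{(n+2s)(n+2)}{nN},\qquad
1-\theta=(1-t)q=-\frac{4s(n+1)}{nN},
$$
so that
$\frac12\log W_s=\frac12\log T-\frac\theta p\log P-\frac{1-\theta}q\log Q$.
Let $\langle\cdot\rangle_p$ and $\langle\cdot\rangle_q$ be the averages with
respect to $|u|^pdx$ and $|u|^qdx$. The function
$$
\Phi_j(\varepsilon)=\tfrac12\log W_s\big((1+\varepsilon\omega_j)u\big)
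$$
is smooth for $|\varepsilon|<1$. Since $u$ is an optimizer, $\Phi_j'(0)=0$ and
$s^{-1}\Phi_j''(0)\ge0$. The first condition says that
$$
(u,\omega_ju)_{\dot H^s}/T(u)
=\theta\langle\omega_j\rangle_p+(1-\theta)\langle\omega_j\rangle_q .
$$
Using it, we find
\begin{align*}
\Phi_j''(0)={}&\frac{T(\omega_ju)}{T(u)}
-2\big(\theta\langle\omega_j\rangle_p+(1-\theta)\langle\omega_j\rangle_q\big)^2
-\theta\big((p-1)\langle\omega_j^2\rangle_p-p\langle\omega_j\rangle_p^2\big)\\
&-(1-\theta)\big((q-1)\langle\omega_j^2\rangle_q
-q\langle\omega_j\rangle_q^2\big).
\end{align*}
We sum over $j$. As $|\omega|=1$,
\begin{align}\label{sum}
\sum_j\Phi_j''(0)=s\frac{D(u)}{T(u)}-\big(\theta p+(1-\theta)q-2\big)-Z,
\end{align}
where
$$
Z=2\big|\theta\langle\omega\rangle_p+(1-\theta)\langle\omega\rangle_q\big|^2
-\theta p|\langle\omega\rangle_p|^2-(1-\theta)q|\langle\omega\rangle_q|^2 .
$$
The normalization gives $\langle\omega\rangle_q=e_{n+1}/(n+1)$. Write
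$\langle\omega\rangle_p=2e_{n+1}/(n+2)+\zeta$. Then
$$
\theta\langle\omega\rangle_p+(1-\theta)\langle\omega\rangle_q
=\frac2Ne_{n+1}+\theta\zeta .
$$
The terms of $Z$ that are linear in $\zeta$ cancel, because $p/(n+2)=2/N$.
We obtain
$$
Z=-\frac{8s}{nN^2}+\frac{2s\theta p}n|\zeta|^2,\qquad
\theta p+(1-\theta)q-2=\frac{4s}N+\frac{8s(n+1)}{nN^2}.
$$
Insert these into \eqref{sum} and divide by $s$. Since $\theta>0$,
\begin{align}\label{lower}
\frac{D(u)}{T(u)}\ge\frac4N+\frac8{N^2}+\frac{2\theta p}n|\zeta|^2\ge J .
\end{align}

{\bf Step 2.} We show that there are constants $\kappa<J$, $0\le\eta<1$ and
$c_0$ such that, for all $u\in X_s$,
\begin{align}\label{upper}
D(u)-\kappa T(u)\le c_0\,Y_+(u)Y_-(u),\qquad
Y_\pm(u):=\int uU^{q-1}(1\pm\eta\,\omega_{n+1})\,dx,
\end{align}
with equality for $u=U$. Recall that
$$
\|F_0\|^2=\frac1A\Big(\int F\,d\sigma\Big)^2,\qquad
\|F_1\|^2=\frac{n+1}A\Big|\int F\omega\,d\sigma\Big|^2 .
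$$
For $l\ge1$ the denominator of $\kappa_l$ in \eqref{dl} is positive and
increasing in $l$.

{\it Case} 1. Let $n+2s\ge2$. Then $\kappa_l\le\kappa_1$ for $l\ge1$, and
$\kappa_1=\frac4N\cdot\frac{n+2s-2}{n+2s}<J$. By \eqref{T} and \eqref{D},
$$
D(u)-\kappa_1T(u)\le(d_0-\kappa_1\gamma_0)\|F_0\|^2 .
$$
This is \eqref{upper} with $\kappa=\kappa_1$ and $\eta=0$.

{\it Case} 2. Let $0<n+2s<2$. Then $d_l<0$ for $l\ge1$. By \eqref{ratios},
$$
D(u)\le\frac{d_0}A\Big[\Big(\int F\,d\sigma\Big)^2
-\eta^2\Big(\int F\omega_{n+1}\,d\sigma\Big)^2\Big],\qquad
\eta^2=\frac{(n+1)(2-n-2s)}{N}.
$$
Here $1-\eta^2=n(n+2s)/N>0$. This is \eqref{upper} with $\kappa=0$.

In both cases the terms we have discarded vanish for $F=w$.

{\bf Step 3.} Equality in \eqref{upper} for $U$, together with \eqref{J}, gives
$c_0Y_+(U)Y_-(U)=(J-\kappa)T(U)>0$. For our optimizer, \eqref{lower} and
\eqref{upper} now yield
$$
0<\frac{T(u)}{T(U)}\le b_+b_-,\qquad b_\pm:=\frac{Y_\pm(u)}{Y_\pm(U)} .
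$$
The weights $\ell_\pm=1\pm\eta\,\omega_{n+1}$ are positive. H\"older's
inequality and \eqref{norm} give
$$
|Y_\pm(u)|\le\Big(\int|u|^q\ell_\pm dx\Big)^{1/q}
\Big(\int U^q\ell_\pm dx\Big)^{1-1/q}=Y_\pm(U).
$$
Changing the sign of $u$ if necessary, we have $0<b_\pm\le1$. The number $b(u)$
is a convex combination of $b_+$ and $b_-$. Hence
$b_+b_-\le\min(b_+,b_-)\le b(u)\le1$, which is \eqref{keyineq}. If $b(u)=1$,
the equality case of H\"older's inequality and $Q(u)=Q(U)$ give $u=U$.
$\hfill\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{HLS2}.} Take $s=-\beta/2$. Then
$$
I_\beta(f)=\frac{\pi^{n/2}2^\beta\,\Gamma(\beta/2)}{\Gamma((n-\beta)/2)}\,T(f),
$$
and \eqref{hls2} is the inequality $W_s(f)\le S_s=W_s(U)$. By Lemma \ref{exist},
$W_s$ has a maximizer. Let $u$ be any maximizer, normalized by Lemma
\ref{gauge}. Since $W_s(u)\ge W_s(U)$ and $Q(u)=Q(U)$,
$$
T(u)\ge T(U)\big(P(u)/P(U)\big)^t\ge T(U).
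$$
Proposition \ref{key} gives $u=\pm U$. This proves the inequality and
identifies all cases of equality. $\hfill\Box$

\medskip

To pass from Theorem \ref{HLS2} to Theorem \ref{Hartree}, we need the matching
local inequality. For $s=1$, $n\ge2$, it belongs to the family of \cite{DD}.
For $n=1$, $s=1/2$, its optimizer is the Benjamin-Ono soliton \cite{AT}.

\begin{prop}\label{local}
Let $0<s<n/2+1$. Then $W_s(u)\ge S_s$ for all nonzero $u\in X_s$, with equality
if and only if $u=U_s$ up to symmetries.
\end{prop}

\noindent{\bf Proof.} For $s>0$, comparison of a minimizer with $U$ no longer
gives $T(u)\ge T(U)$, so we argue by continuation. Let $\Sigma$ be the set of
$s\in(0,n/2+1)$ such that $\inf W_s=S_s$. If $s\in\Sigma$, a normalized
minimizer satisfies $T(u)=T(U)(P(u)/P(U))^t\ge T(U)$, and so it equals $\pm U$.
It therefore suffices to show that $\Sigma$ is the whole interval. The set
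$\Sigma$ is relatively closed, because $C_0^\infty$ is dense in $X_s$ and
$W_s(u)-S_s$ is continuous in $s$ for each nonzero $u\in C_0^\infty$.

{\bf Step 1.} We show that $1/2\in\Sigma$. Here $q=2$, and $U$ is a multiple of
the Poisson kernel. Differentiating that kernel in its parameter gives
$\Lambda U=((n+1)w-1)U$. For $u\in C_0^\infty$ we have the elementary
inequality
$$
(u(x)-u(y))^2\ge(U(x)-U(y))\Big(\frac{u(x)^2}{U(x)}-\frac{u(y)^2}{U(y)}\Big).
$$
Integrating it against $|x-y|^{-n-1}$, we get
$T(u)\ge\int((n+1)w-1)u^2dx$. This extends to $X_{1/2}$ by density. If $u$ is
normalized, the right hand side equals $T(U)$ by \eqref{norm}. Hence a
normalized minimizer equals $\pm U$, by Proposition \ref{key}.

\smallskip

It remains to show that $\Sigma$ is open. Suppose on the contrary that
$s_k\to s\in\Sigma$ with $s_k\notin\Sigma$. Let $u_k$ be a normalized minimizer
of $W_{s_k}$, with the sign given by Proposition \ref{key}. We mark the
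quantities belonging to $s_k$ with the index $k$. Since $u_k\ne U_k$,
\begin{align}\label{alpha}
\alpha_k:=1-b_k(u_k)>0,\qquad T_k(u_k)\le(1-\alpha_k)T_k(U_k).
\end{align}
We will show that $\alpha_k\to0$, and then that $\alpha_k\gtrsim1$. Since
$1/2-1/p=s/(n+2)<s/n$, we can fix $s'<s$ and $\tilde p>p$ such that
$H^{s'}(\Sn)$ is compactly embedded in $L^{\tilde p}(\Sn)$. We may assume
$s_k>s'$ and $p_k<\tilde p$.

{\bf Step 2.} We show that $\alpha_k\to0$. By Lemma \ref{sphere} and
\eqref{alpha}, the functions $w^{s_k-n/2}u_k$ are bounded in $H^{s'}(\Sn)$.
Along a subsequence, $u_k\to u$ a.e.\ and in $L^{\tilde p}_{\rm loc}(\R^n)$.
Note that the values of $P(U)$ and $Q(U)$ in \eqref{values} do not depend on
$s$. Fatou's lemma gives $Q(u)\le Q(U)$. Since $w$ tends to zero at infinity,
$$
\int|u|^qw\,dx=\lim_{k\to\infty}\int|u_k|^{q_k}w\,dx=P(U).
$$
As in \eqref{holderP}, it follows that $P(u)\ge P(U)$.

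For $\phi\in C_0^\infty$ we have $\Lambda^{s_k}\phi\to\Lambda^s\phi$ uniformly,
and $|\Lambda^{s_k}\phi|\lesssim(1+|x|)^{-n}$. Estimating the tails by
H\"older's inequality, we get
$\int u_k\Lambda^{s_k}\phi\,dx\to\int u\Lambda^s\phi\,dx$. Thus $u\in X_s$ and
$T(u)\le\liminf T_k(u_k)$. On the other hand, $s\in\Sigma$ and $t>1$ imply
$$
T(u)\ge S_sP(u)^tQ(u)^{2-2t}\ge T(U)=\lim_{k\to\infty}T_k(U_k).
$$
Comparing with \eqref{alpha}, we obtain $\alpha_k\to0$.

{\bf Step 3.} We show that $\alpha_k\gtrsim1$. We drop the index $k$. All
constants below are independent of $k$. Put
$$
h=F-w,\qquad z=\frac hw=\frac uU-1,\qquad R=|1+z|^q-1-qz\ge0 .
$$
Since $U^qdx=w\,d\sigma$, the normalization \eqref{norm} becomes
\begin{align}\label{moments}
\int h\,\ell\,d\sigma=-\frac1q\int wR\,\ell\,d\sigma,\qquad
\ell\in{\rm span}\{1,\omega_1,\dots,\omega_{n+1}\}.
\end{align}
The choice $\ell=1$ gives $\int wR\,d\sigma=q\alpha Q(U)$. As $R\ge0$,
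\eqref{moments} then implies
\begin{align}\label{low}
\|h_0\|+\|h_1\|\lesssim\alpha .
\end{align}
By \eqref{T} and \eqref{ratios},
$$
T(u)=T(U)+2\int h\,\ell_0\,d\sigma+T(u-U),\qquad
\ell_0=\frac{\gamma_0+\gamma_1\omega_{n+1}}2
=\gamma_1\Big(w-\frac{2s}{n+2s}\Big).
$$
Combining this with \eqref{alpha} and \eqref{moments}, we get
\begin{align}\label{expand}
T(u-U)+\alpha T(U)\le\frac2q\int wR\,\ell_0\,d\sigma .
\end{align}
The right hand side is $O(\alpha)$. Hence Lemma \ref{sphere}, \eqref{low} and
the Sobolev embedding give
\begin{align}\label{hp}
\|h\|_{L^p(\sigma)}\lesssim\|h\|_{H^s(\Sn)}\lesssim\alpha^{1/2}.
\end{align}

We now estimate the right hand side of \eqref{expand} more carefully. Near
$z=0$ we have $\frac2qR=(q-1)z^2+O(|z|^3)$. Since $q<p$, it follows that
$$
\frac2qR\le(p-1)z^2+C|z|^p,\qquad z\in\R .
$$
On the set where $\ell_0>0$ we have $w\gtrsim1$ and $\ell_0\le\gamma_1w$. Using
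$(p-1)\gamma_1=\gamma_2$ and \eqref{hp}, we obtain
$$
\frac2q\int wR\,\ell_0\,d\sigma\le\gamma_2\|h\|^2+C\alpha^{p/2}.
$$
On the other hand, $\gamma_l\ge\gamma_2$ for $l\ge2$, because $s>0$. So
\eqref{T} and \eqref{low} give
$$
T(u-U)\ge\gamma_2\|h\|^2-C\alpha^2 .
$$
Inserting the last two estimates into \eqref{expand}, we find
$\alpha\lesssim\alpha^2+\alpha^{p/2}$. Now $\alpha>0$, and the exponents
$p=p_k>2$ stay away from $2$. Hence $\alpha_k\gtrsim1$, which contradicts
Step 2. $\hfill\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{Hartree}.} For $f=|u|^r$, the two integrals
on the right hand side of \eqref{hls2} are $P(u)$ and $Q(u)$, with the
exponents $p_s$ and $q_s$. Theorem \ref{HLS2} and Proposition \ref{local} give
$$
I_\beta(|u|^r)\le C_\beta P(u)^{1-\beta/n}Q(u)^{2\beta/n},\qquad
P(u)\le\big(T(u)/S_s\big)^{\frac n{n+2s}}Q(u)^{\frac{4s}{n+2s}} .
$$
Together they yield
$I_\beta(|u|^r)\le C_\beta S_s^{-\tau}T(u)^\tau Q(u)^{2(1-\tau)}$, which is
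\eqref{HGN}. Equality forces equality in Proposition \ref{local}, so $u=U_s$ up
to symmetries. Conversely, $U_s^r=w^{(n+2+\beta)/2}$, so both inequalities are
equalities for such $u$. $\hfill\Box$

\section{Corollaries of the GN inequalities}

The choice $r=2$ in Theorem \ref{Hartree} gives a sharp bound for the usual
Hartree energy, for every Riesz kernel.

\begin{cor}
Let $0<\beta<n$, $s=(n+2-\beta)/4$ and $\tau=2(n-\beta)/(3n+2-\beta)$. Then
$$
\int_{\R^{2n}}\frac{u(x)^2u(y)^2}{|x-y|^{n-\beta}}dxdy\le
K_{s,\beta}\|u\|_{\dot H^s}^{2\tau}\|u\|_{4(n+1)/(n+2+\beta)}^{4-2\tau}.
$$
The only optimizer, up to symmetries, is $(1+|x|^2)^{-(n+2+\beta)/4}$.
\end{cor}

For the Coulomb energy in three dimensions this reads
$$
\int_{\R^6}\frac{u(x)^2u(y)^2}{|x-y|}dxdy\le
C_2S_{3/4}^{-2/9}\,\|u\|_{\dot H^{3/4}}^{4/9}\|u\|_{16/7}^{32/9},
$$
with the optimizer $(1+|x|^2)^{-7/4}$.

The choice $s=1/2$ gives an inequality in terms of the mass and the kinetic
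energy of a massless boson.

\begin{cor}
Let $0<\beta<n$, $r=(n+2+\beta)/(n+1)$ and $\tau=(n-\beta)/(n+1)$. Then for all
$u\in H^{1/2}$,
$$
I_\beta(|u|^r)\le C_\beta\Big(\frac{n+2}{n(n+1)}\,a_n^{-1/n}\Big)^{\tau}
\|u\|_{\dot H^{1/2}}^{2\tau}\|u\|_2^{4(1-\tau)}.
$$
For every $\beta$, the only optimizer, up to symmetries, is the Poisson kernel
$(1+|x|^2)^{-(n+1)/2}$.
\end{cor}

\section{Proof of Theorem \ref{min}}

(1) Let $\|u\|_q^q=c$. By Theorem \ref{Hartree},
\begin{align}\label{Elower}
E(u)\ge\frac12T(u)-K_{s,\beta}\,c^{2(1-\tau)}T(u)^\tau .
\end{align}
Since $Q(U_s)=A/2$, equality holds exactly for
$$
u=\pm(2c/A)^{1/q}\rho^{-n/q}U_s\big((\cdot-x_0)/\rho\big),\qquad
\rho>0,\ x_0\in\R^n .
$$
For these functions $T(u)$ is a fixed positive multiple of
$\rho^{-(n+2s)/(n+1)}$. So it takes each positive value for exactly one $\rho$.
As $0<\tau<1$, the right hand side of \eqref{Elower}, viewed as a function of
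$T(u)$, has a unique minimum at $T_c$. Its value there is
$-\frac{1-\tau}{2\tau}T_c$. This proves (1).

(2) For $s=1/2$, \eqref{values} gives $T(U)/Q(U)=n/2$. Hence
$T(u_c)=nc/(2\rho)$, which is the stated formula for $\rho$. Now let
$u\in(H^{1/2})^L$ satisfy the constraints, and put
$v=|u|=(u_1^2+\dots+u_L^2)^{1/2}$. Then $\|v\|_2^2=c$ and
\begin{align}\label{vec}
|u(x)-u(y)|^2-(v(x)-v(y))^2=2\big(|u(x)||u(y)|-u(x)\cdot u(y)\big)\ge0 .
\end{align}
Integrating against $|x-y|^{-n-1}$ and using (1), we get
$E(u)\ge E(v)\ge M_c$.

Suppose that $E(u)=M_c$. Then $v=u_c(\cdot-x_0)>0$ by (1), and equality holds
in \eqref{vec} for almost all $x,y$. Hence $u/|u|$ is a constant vector. The
constraints force its components to be $\pm\sqrt{c_i/c}$. Conversely, every
such $u$ has energy $M_c$. $\hfill\Box$

\appendix
\section{Proof of Lemma \ref{sphere}}

If $s<0$, then $X_s=L^p\cap L^q$, and the first two assertions are clear. Let
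$s>0$. A smooth dyadic piece of $U$ supported in $|x|\sim2^j$ has $\dot H^s$
norm $O(2^{j(s-n/2-2)})$. These norms are summable, so $U\in X_s$. Any
$u\in X_s$ is the limit in $X_s$ of its smooth Fourier truncations to annuli.
These belong to $L^q$ and to every $H^k$, so they can be approximated by
spatial cut-offs. Thus $C_0^\infty$ is dense.

Put
$$
\delta(x,y)=\tfrac12|\omega(x)-\omega(y)|=\sqrt{w(x)w(y)}\,|x-y| .
$$
By the Funk-Hecke formula (see \cite{FL}), for $-1<a<n/2$ the operator on
$L^2(\sigma)$ with kernel $\delta^{-2a}$ acts on the harmonics of degree $l$ as
multiplication by
$$
e_l(a)=\pi^{n/2}\,\Gamma(n/2-a)\,\frac{a(a+1)\cdots(a+l-1)}{\Gamma(l+n-a)},
$$
where the product equals $1$ for $l=0$.

Let $u\in C_0^\infty$, $-n/2<s<0$ and $a=n/2+s$. Then
$$
T(u)=k_s\iint F(x)F(y)\,\delta(x,y)^{-2a}\,d\sigma(x)d\sigma(y),\qquad
k_s=\frac{4^s\,\Gamma(n/2+s)}{\pi^{n/2}\,\Gamma(-s)} .
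$$
Since $k_se_l(a)=\gamma_l$, this is \eqref{T}. Next,
$\omega(x)\cdot\omega(y)-1=-2\delta^2$ and $-2k_se_l(a-1)=s\,d_l$. This gives
\eqref{D}.

For $u\in C_0^\infty$ the function $F=w^{s-n/2}u$ is smooth on $\Sn$ and entire
in $s$. If $\|F_l\|^2$ is read as $\int F_l^2d\sigma$, both sides of \eqref{T},
and both sides of \eqref{D} multiplied by $s$, are holomorphic in
${\rm Re}\,s>-n/2$. So the two identities hold in our whole range of $s$.

Finally, for $l\ge1$ the number $\gamma_l$ is comparable to $l^{2s}$ and
$|d_l|\lesssim\gamma_l$, locally uniformly in $s\in(-n/2,n/2+1)$. Hence
\eqref{T} gives
$$
\|F\|^2_{H^s(\Sn)}\lesssim T(u)+\|F_0\|^2,\qquad
\|F_0\|\lesssim\int|F|\,d\sigma=\int|u|U^{q-1}dx\lesssim\|u\|_q .
$$
The series in \eqref{T} and \eqref{D} are therefore continuous for the norm of
$X_s$. By \eqref{D}, so is multiplication by $\omega_j$. The lemma follows by
density. $\hfill\Box$

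\end{document}
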